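\documentclass{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{^\mathrm{op}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Rav}{\mathrm{Rav}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
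\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sfin}{\Delta\mathrm{Fin}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\kn}{\mathrm{KN}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title[Configuration categories in every dimension]{Algebro-geometric models for configuration categories in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We build a model in quasi-projective log schemes for the configuration category of the product of a smooth variety with a manifold. This gives a model over $\Z$ for the little disks operad in odd as well as even dimensions. As an application, we show that the configuration category of $X(\CC)\times\R^k$ is formal when $X$ is smooth and proper and $k\geq 1$.
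\end{abstract}

\maketitle

\section{Introduction}

The configuration category of a manifold $N$, introduced by Boavida de Brito and Weiss \cite{BW18a}, assembles the configuration spaces $\Conf_S(N)$ for all finite sets $S$, together with the ways in which points can be forgotten or made to collide. A concrete model for it is a functor $\con^{AS}(N)\colon\sfin\op\to\mathrm{Top}$, defined on strings of maps of finite sets, whose values are closed strata of Axelrod--Singer compactifications \cite{AS94}. For $N=\R^n$ it encodes the little $n$-disks operad $E_n$.

Morava \cite{Mor} asked whether the little disks operad is defined over $\Q$. For $n=2$, log-geometric answers were given by Vaintrob \cite{Vai} and by Dupont, Panzer and Pym \cite{DPP}. Lindstr\"om \cite{Lin} extended their constructions to all even $n$. Boavida de Brito, Horel and Kosanovi\'c \cite{BHK} treated an arbitrary smooth variety $X$. They showed that the strata of the Fulton--MacPherson schemes $\FM_S(X)$ form a functor $\con^{log}(X)$ to log schemes with Kato--Nakayama realization $\con^{AS}(X(\CC))$.

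All of these models concern complex manifolds, so they say nothing about $E_3$, or about a surface times a line. For a product $X(\CC)\times M$ with a manifold $M$, the additivity theorem \cite{BW18b} does give a Galois action on the profinite completion of the configuration category (see \cite{BH21} and \cite[Construction 8.2]{BHK}). It does not give log schemes from which such an action arises.

\medskip
In this paper we construct such log schemes. Let $K\subset\CC$ be a regular noetherian ring, for instance $\Z$ or a subfield. We call two diagrams \emph{$K$-equivalent} if they are connected by a zigzag of maps defined over $K$ which become weak equivalences after Kato--Nakayama realization (Definition \ref{def:equiv}). For a graph $G$ on $S$, let $\Conf_G(X)\subset X^S$ be the open subscheme where $x_i\neq x_j$ for every edge $ij$.

\begin{mainthm}\label{thm:A}
Let $X$ be a smooth variety over $K$, and let $M$ be the interior of a compact smooth manifold with possibly empty boundary. There is a functor $\con^{log}(X;M)$ from $\sfin\op$ to quasi-projective log schemes over $K$ such that the following hold.
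\begin{enumerate}
\item Its Kato--Nakayama realization is weakly equivalent to $\con^{AS}(X(\CC)\times M)$.
\item Its value on a set $S$ is $K$-equivalent to a finite homotopy colimit of the varieties $\Conf_G(X)$ along open inclusions. If $M$ is a point, the functor is $K$-equivalent to $\con^{log}(X)$.
\end{enumerate}
\end{mainthm}

The second property is what gives the statement arithmetic content. Any finite complex has the homotopy type of a union of affine spaces, but the cohomology of such a union has weight zero. Our models have the expected weights.

\begin{cor*}
For every $n\geq 1$, the configuration category of $\R^n$ is weakly equivalent to the realization of a diagram of quasi-projective log schemes over $\Z$, in which the reduced cohomology group $\widetilde H^{n-1}(\Conf_2(\R^n);\Q_\ell)$ is the Galois representation $\Q_\ell(-\lfloor n/2\rfloor)$.
\end{cor*}

As in \cite{BHK}, the operad is viewed here through its configuration category, and all morphisms are ordinary morphisms of log schemes. We do not claim to construct a strict operad.

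The schemes of Theorem \ref{thm:A} are singular and depend on choices. For $M=\R$ there is also a canonical smooth model. Let $\Rav_S(X)$ be the non-separated scheme whose points are tuples $x\in X^S$ with a total order on each set of indices at which $x$ takes a given value. This way of doubling diagonals goes back to Proudfoot's work on hyperplane arrangements \cite{Pro07}. For $X=\A^1$ the scheme is the ravioli configuration space of Alfonsi, Kim and Young \cite{AKY}. We construct its Fulton--MacPherson space.

\begin{mainthm}\label{thm:B}
There are smooth Artin stacks of finite type over $K$, one for each finite set $S$, with a normal crossing divisor whose complement is $\Rav_S(X)$. They contain $\FM_S(X)$ as an open substack. Their closed strata form a functor $\con^{rav}(X)$ from $\sfin\op$ to log stacks, whose realization is weakly equivalent to $\con^{AS}(X(\CC)\times\R)$.
\end{mainthm}

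Stacks cannot be avoided in this statement. For odd $n$, the configuration category of $\R^n$ has no model made of boundary strata of schemes of finite type (Proposition \ref{prop:nogo}).

Finally, we prove an algebro-geometric additivity theorem (Theorem \ref{thm:add}). Together with Theorem \ref{thm:B}, it has the following consequence.

\begin{mainthm}\label{thm:C}
Let $X$ be a smooth proper complex variety and let $k\geq 1$. Then the diagram of $E_\infty$-algebras $C^*(\con^{AS}(X(\CC)\times\R^k);\Q_\ell)$ is formal.
\end{mainthm}

The formality of the individual spaces $\Conf_n(X(\CC)\times\R)$ is proved in \cite[Section 9]{BHK}, and \cite{CH26} uses weights to model individual configuration spaces of varieties. Theorem \ref{thm:C} also accounts for all forgetful and insertion maps. The range of $k$ is optimal, since $\Conf_3$ of an elliptic curve is not formal \cite{Bez94}.

\subsection*{Conventions}
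A \emph{smooth variety} is a smooth separated $K$-scheme of finite type and pure relative dimension. Throughout, $X$ is a smooth variety of dimension $d$. Log schemes are fine, saturated and of finite type over $K$, but not necessarily separated. Our reference for them is \cite{Ogu18}.

\section{Forests and realizations}

\subsection{Forests}

For a finite set $S$, let $\cN(S)$ be the set of subsets of $S$ with at least two elements. Two subsets are \emph{compatible} if they are disjoint or one contains the other.

\begin{defn}
A \emph{forest} on $S$ is a set $\Phi\subset\cN(S)$ of pairwise compatible subsets. Among the singletons and the members of $\Phi$, the maximal sets are the \emph{roots} of $\Phi$, and the maximal proper subsets of $A\in\Phi$ are the \emph{children} of $A$. We write $\cN(\Phi)$ for the set of elements of $\cN(S)$ compatible with every member of $\Phi$.
\end{defn}

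A map $f\colon(U,\Psi)\to(S,\Phi)$ of forests is an injection $f\colon U\to S$ such that every member of $\Psi$ has the form $f^{-1}A$ with $A\in\Phi$. Two maps $f,f'$ are \emph{adjacent} if there are pairwise disjoint sets $V_u$ for $u\in U$, each a singleton or a member of $\Phi$, with $f(u),f'(u)\in V_u$. Let $\For$ be the category obtained by identifying adjacent maps. Up to equivalence we may allow only the sets $\{1,\dots,n\}$. Each object is then the target of finitely many morphisms.

We recall the functor $\sfin\to\For$ of \cite[Section 2]{BHK} in these terms. For a string $S_0\to\dots\to S_m$, let $L$ be the set of elements of $\coprod S_i$ without a preimage. For $v\in\coprod S_i$, let $L_v$ be the set of elements of $L$ which equal $v$ or eventually map to it. The sets $L_v$ with at least two elements form a forest on $L$. A morphism of strings induces the map sending $u\in L$ to any element of the set $L_u$ of the target string, and two such choices are adjacent. The functor $\con^{AS}(N)$ is the restriction to $\sfin\op$ of the functor which sends $\Phi$ to the closed stratum $\AS_\Phi(N)\subset\AS_S(N)$. We shall therefore work with functors on $\For\op$.

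\begin{defn}
A \emph{$\Phi$-graph} is a simple graph $G$ on $S$ such that, for $A\in\Phi$ and $j\notin A$, the vertex $j$ is joined either to all elements of $A$ or to none. Let $\cJ$ be the category of pairs $(\Phi,G)$ with $G$ a $\Phi$-graph. A morphism $(\Phi,G)\to(\Psi,H)$ is a morphism $f\colon\Psi\to\Phi$ in $\For$ with $H\subset f^{-1}G$.
\end{defn}

This makes sense because $f^{-1}G=f'^{-1}G$ when $f$ and $f'$ are adjacent.

\subsection{The Kato--Nakayama realization}

Let $\cP$ be the $\infty$-category of presheaves of spaces on log schemes over $K$. The functor $Z\mapsto\kn(Z_\CC)$ of \cite{KN99} extends to a colimit-preserving functor $\kn$ from $\cP$ to spaces. We regard a quotient stack $[Y/T]$ as the colimit in $\cP$ of the simplicial log scheme $T^\bullet\times Y$. Its realization is thus a Borel construction.

\begin{defn}\label{def:equiv}
A map in $\cP$ is a \emph{$K$-equivalence} if its realization is a weak equivalence. Two functors to $\cP$ are \emph{$K$-equivalent} if they are connected by a zigzag of natural $K$-equivalences.
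\end{defn}

We shall often use the following \emph{covering principle} \cite[Theorem A.3.1]{Lur}. Let $c\mapsto U_c$ be a functor from a poset to the open subsets of a space $Y$. If the poset $\{c: y\in U_c\}$ is contractible for every $y\in Y$, then $\hocolim U_c\to Y$ is a weak equivalence.

\begin{defn}
Let $L_0\subset L$ be finite sets. A \emph{toric family} of type $(L,L_0)$ is a scheme $Y$ of finite type with an action of $T=\Gm^L$ and a smooth equivariant map $\eps$ to the subspace of $\A^L$ where the coordinates in $L_0$ vanish. We give $Y$ the log structure pulled back from the coordinate hyperplanes of $\A^L$. We write $Y^+\subset Y(\CC)$ for the preimage of $\R_{\geq0}^L$, and $Y^\circ$ for the fiber over the point with coordinates $0$ on $L_0$ and $1$ elsewhere.
\end{defn}

A morphism of toric families is an equivariant map covering a monomial map of affine spaces. It induces a morphism of the quotient log stacks.

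\begin{lem}\label{lem:toric}
For a toric family $Y$, the maps $Y^\circ(\CC)\to Y^+\to\kn[Y/T]$ are weak equivalences. The second one is natural in $Y$.
\end{lem}

\begin{proof}
The space $\kn(Y)=Y(\CC)\times_{\CC^L}(\R_{\geq0}\times S^1)^L$ is $(S^1)^L$-equivariantly homeomorphic to $(S^1)^L\times Y^+$. This gives the second equivalence. By smoothness, $Y^+$ is a manifold with corners, possibly not Hausdorff. The torus action identifies its interior with $Y^\circ(\CC)\times\R_{>0}^{L-L_0}$. The inclusion of the interior is an equivalence over every separated open subscheme, and hence globally by the covering principle.
\end{proof}

\section{Deformation spaces}

The Fulton--MacPherson scheme records infinitesimal configurations of distinct points. In a product, the projections of the points to one factor may coincide, so we need a version that allows this. We obtain it from a simultaneous deformation to the normal cones of all the diagonals. This is an instance of a multi-centered dilatation in the sense of \cite{May}.

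\subsection{Definition and local structure}

Let $\eps_A$, for $A\in\cN(S)$, be the coordinates on $\A^{\cN(S)}$. For a point $y$ of a scheme over this space, put $\nu(y)=\{A:\eps_A(y)=0\}$. Let $O_S\subset\A^{\cN(S)}$ be the open set where $\nu$ is a forest. For a forest $\Psi$, let $O^\Psi\subset O_S$ be the affine open set where $\nu\subset\Psi$. Write $I_{ij}$ for the ideal of the diagonal $x_i=x_j$ in $X^S$, and put
\[\lambda_{ij}=\prod_{A\ni i,j}\eps_A .\]

\begin{defn}
The scheme $D_S=D_S(X)$ is the relative spectrum, over $X^S\times O_S$, of the subalgebra of $\cO[\eps_A^{-1}:A\in\cN(S)]$ generated by the modules $\lambda_{ij}^{-1}I_{ij}$. We let $Z_{ij}\subset D_S$ be the closed subscheme cut out by $\lambda_{ij}^{-1}I_{ij}$.
\end{defn}

The torus $T_S=\Gm^{\cN(S)}$ acts on $D_S$ and preserves each $Z_{ij}$. Call a graph $\Gamma$ on $S$ \emph{adapted} to a forest $\Psi$ if it has no cycles, its components are the roots of $\Psi$, and every member of $\Psi$ spans a connected subgraph. Such a graph is obtained by joining the children of each member by a tree. Let $\Delta_\Psi\subset X^S$ be the locus where $x$ is constant on each member of $\Psi$.

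\begin{lem}\label{lem:chart}
Let $\Gamma$ be adapted to $\Psi$ and let $x\in\Delta_\Psi$. For each root, choose \'etale coordinates $z$ on $X$ near the corresponding point. For $i,j$ in that root, put $w_{ij}=(z(x_i)-z(x_j))/\lambda_{ij}$. If $V$ is a small neighborhood of $x$, the part of $D_S$ over $V\times O^\Psi$ is the subscheme of $V\times O^\Psi\times(\A^d)^\Gamma$ given by
\[z(x_i)-z(x_j)=\lambda_{ij}w_{ij}\qquad(ij\in\Gamma).\]
It is smooth over $O^\Psi\times(\A^d)^\Gamma$. For any $i,j$ in the same root, $Z_{ij}$ is the zero locus of
\begin{equation}\label{eq:path}
w_{ij}=\sum_{e}\pm\frac{\lambda_e}{\lambda_{ij}}\,w_e,
\end{equation}
where $e$ runs over the path from $i$ to $j$ in $\Gamma$.
\end{lem}

\begin{proof}
For small $V$, the components of $z(x_i)-z(x_j)$ generate $I_{ij}$. Since $\Gamma$ has no cycles, these differences define a smooth map $V\to(\A^d)^\Gamma$. The subscheme in the statement is a base change of this map, so it is smooth over $O^\Psi\times(\A^d)^\Gamma$. In particular the $\eps_A$ are not zero divisors on it. Its algebra of functions is therefore the subalgebra of $\cO[\eps_A^{-1}]$ generated by the $w_e$ with $e\in\Gamma$.

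It remains to see that this subalgebra contains every $\lambda_{ij}^{-1}I_{ij}$. If $i$ and $j$ lie in different roots, then $\lambda_{ij}$ is a unit. Otherwise, each member of $\Psi$ containing $i$ and $j$ contains the path between them. So the coefficients in the telescoping sum \eqref{eq:path} are regular on $O^\Psi$.
\end{proof}

A point $y\in D_S$ lies over $\Delta_{\nu(y)}$, so these charts cover $D_S$. Hence $D_S\to O_S$ is smooth and commutes with change of the ring $K$. The charts also give
\begin{equation}\label{eq:product}
D_S(X\times X')=D_S(X)\times_{O_S}D_S(X'),\qquad Z_{ij}(X\times X')=Z_{ij}(X)\times_{O_S}Z_{ij}(X').
\end{equation}

\begin{defn}
For a forest $\Phi$ on $S$, let $D_\Phi\subset D_S$ be given by $\eps_A=0$ for $A\in\Phi$ and $\eps_A=1$ for $A\notin\cN(\Phi)$. It is a toric family of type $(\cN(\Phi),\Phi)$, and we call its torus $T_\Phi$. For a $\Phi$-graph $G$ we put
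\[D_{\Phi,G}=D_\Phi-\bigcup_{ij\in G}Z_{ij},\qquad \cD_{\Phi,G}=[D_{\Phi,G}/T_\Phi].\]
When $G$ is complete we write $F_\Phi$ for $D_{\Phi,G}$, and $F_S$ if moreover $\Phi$ is empty.
\end{defn}

\begin{rem}\label{rem:fiber}
Where $\lambda_{ij}=0$, the function $w_{ij}$ is a tangent vector at $x_i$ which does not depend on the coordinates. By Lemma \ref{lem:chart}, $D_\Phi^\circ$ is thus a vector bundle over $\Delta_\Phi$, with one tangent vector $w_e$ for each edge of an adapted graph. By \eqref{eq:path}, a point of it consists of a point of $X$ for each root and, for each $A\in\Phi$, a family of tangent vectors $(v_a)$ indexed by the children of $A$, up to translation. If $i$ and $j$ lie in distinct children $a$ and $b$ of $A$, then $w_{ij}=v_a-v_b$.
\end{rem}

\subsection{Forgetting points}

An injection $f\colon U\to S$ defines a map $X^S\times O_S\to X^U\times O_U$ by the formulas
\[x\mapsto x\circ f,\qquad \eps_B=\prod_{f^{-1}A=B}\eps_A .\]
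This map pulls $\lambda_{uv}$ back to $\lambda_{f(u)f(v)}$. It therefore lifts uniquely to a map $p_f\colon D_S\to D_U$, and $p_f^{-1}Z_{uv}=Z_{f(u)f(v)}$.

\begin{prop}\label{prop:functor}
The maps $p_f$ make $\Phi\mapsto D_\Phi$ a functor from $\For\op$ to toric families. Hence $(\Phi,G)\mapsto\cD_{\Phi,G}$ is a functor on $\cJ$. For every $y\in D_\Phi$, the pairs $ij$ with $y\in Z_{ij}$ form a $\Phi$-graph.
\end{prop}

\begin{proof}
Taking preimages preserves compatibility of subsets. So for a map of forests $f\colon\Psi\to\Phi$, the map $p_f$ sends $D_\Phi$ to $D_\Psi$ and $T_\Phi$ to $T_\Psi$. These maps respect composition.

Let $f$ and $f'$ be adjacent. A set $A\in\cN(\Phi)$ which meets two of the sets $V_u$ contains each $V_u$ that it meets. Hence $f$ and $f'$ define the same monomial map on $\A^{\cN(\Phi)}$. On $D_\Phi$ we also have $x_{f(u)}=x_{f'(u)}$. It remains to compare the two pullbacks of $g(x_u,x_v)/\lambda_{uv}$, where $g$ is a local function on $X^2$ vanishing on the diagonal.

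We work near $D_\Phi$ in the subscheme of $D_S$ where $\eps_A=1$ for $A\notin\cN(\Phi)$. The remaining $\eps_A$ are not zero divisors there. The two denominators are equal to $\lambda_{f(u)f(v)}$, and the two numerators differ by a section of $I_{f(u)f'(u)}+I_{f(v)f'(v)}$. If $f(u)\neq f'(u)$, the sections of $I_{f(u)f'(u)}$ are divisible by $\lambda_{f(u)f'(u)}$, which is divisible by $\eps_{V_u}\lambda_{f(u)f(v)}$. The same holds for $v$. So the two quotients agree on $D_\Phi$.

The last assertion is the case where $U$ has two elements and the sets $V_u$ are $A\in\Phi$ and a singleton outside $A$.
\end{proof}

\subsection{Comparison with the compactifications}

\begin{prop}\label{prop:FM}
Suppose that $K$ is a field. Then $F_S$ is the $T_S$-torsor over $\FM_S(X)$ associated with the boundary divisors $\partial_A$, and $\partial_A$ pulls back to the divisor of $\eps_A$. Thus $\Phi\mapsto[F_\Phi/T_\Phi]$ represents the functor $\con^{log}(X)$ of \cite{BHK}.
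\end{prop}

\begin{proof}
Let $F'$ be the torsor of trivializations of the bundles $\cO(\partial_A)$. On it, the canonical sections become functions $\eps_A$. By \cite[Section 3]{FM94}, a set of boundary divisors meets only if it is indexed by a forest, and the ideal $I_A=\sum_{i,j\in A}I_{ij}$ generates the ideal of $\sum_{B\supseteq A}\partial_B$. This gives a map $F'\to F_S$.

Conversely, $I_{ij}$ generates $(\lambda_{ij})$ on $F_S$. Given $y\in F_S$ and $A$, we can pick $i,j\in A$ such that every member of $\nu(y)$ containing $i$ and $j$ contains $A$. Hence $I_A$ generates $(\prod_{B\supseteq A}\eps_B)$. It follows that $F_S$ maps to the blow-up of each $I_A$, and so to $\FM_S(X)$. By descending induction on $A$, the divisor $\partial_A$ pulls back to that of $\eps_A$, so the map lifts to $F'$. The two maps are inverse on the dense open subscheme $\Conf_S(X)\times T_S$, and therefore everywhere.
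\end{proof}

For a general ring $K$ we take these quotients as the definitions of $\FM_S(X)$ and $\con^{log}(X)$. They are schemes by Proposition \ref{prop:Y} below.

Now let $X'$ be a smooth variety over $\R$ and let $M=X'(\R)$. Let $M_\Phi$ be the space of real points of $D_\Phi(X')$ at which all $\eps_A\geq0$. Let
\[P_\Phi\subset D_\Phi(X)^+\times M_\Phi\]
be the open set of pairs $(y,y')$ such that there is no pair $ij$ with $y\in Z_{ij}$ and $y'\in Z_{ij}$. Let $P'_\Phi\subset P_\Phi$ be the subspace where $\eps(y)=\eps(y')$.

\begin{prop}\label{prop:AS}
There are weak equivalences $\AS_\Phi(X(\CC)\times M)\leftarrow P'_\Phi\to P_\Phi$, natural in $\Phi\in\For\op$.
\end{prop}

\begin{proof}
Put $X''=X_\CC\times X'_\CC$. By \cite[Corollary 6.8]{BHK}, there is a stratified homeomorphism $\kn(\FM_S(X''))\cong\AS_S(X''(\CC))$ extending the identity of the configuration space. By Proposition \ref{prop:FM}, the space $F_S(X'')^+$ is then a principal $\R_{>0}^{\cN(S)}$-bundle over $\AS_S(X''(\CC))$.

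Since $X(\CC)\times M$ is a closed submanifold of $X''(\CC)$, its Axelrod--Singer space is the closure of its configuration space in $\AS_S(X''(\CC))$, with the induced strata. By \eqref{eq:product}, the space $P'_\varnothing$ is closed in $F_S(X'')^+$. Its dense subset where all $\eps_A>0$ is the preimage of $\Conf_S(X(\CC)\times M)$. Hence $P'_\varnothing$ is the preimage of $\AS_S(X(\CC)\times M)$. Over the stratum of $\Phi$, the coordinates $\eps_A$ with $A\notin\cN(\Phi)$ are positive and can be scaled to $1$. So $P'_\Phi$ is a principal $\R_{>0}^{\cN(\Phi)}$-bundle over that stratum. The projections commute with forgetting points, because they do so where all $\eps_A>0$.

Finally, $P'_\Phi$ and $P_\Phi$ are manifolds with corners. Let $P^\circ$ be their common subspace where $\eps_A(y)=\eps_A(y')=1$ for all $A\notin\Phi$. The torus actions identify the map of interiors with the product of $P^\circ$ and the diagonal map of $\R_{>0}^{\cN(\Phi)-\Phi}$. This is a homotopy equivalence.
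\end{proof}

\section{The product with a line}

\subsection{A smooth model}

For a forest $\Phi$ on $S$, let $\Ord(\Phi)$ be the nonempty set of total orders on $S$ for which every member of $\Phi$ is an interval. For a nonempty set $I$ of total orders, let $G(I)$ be the graph of the pairs on which the orders in $I$ do not all agree. If $I\subset\Ord(\Phi)$, this is a $\Phi$-graph.

\begin{cons}
For a total order $\sigma$ on $S$, let $D^\sigma\subset D_S$ be the open set where $\sigma\in\Ord(\nu(y))$. Glue the schemes $D^\sigma$ and $D^\tau$ along the common open subscheme
\[(D^\sigma\cap D^\tau)-\bigcup_{ij\in G(\sigma,\tau)}Z_{ij}.\]
The cocycle condition holds because $G(\sigma,\rho)\subset G(\sigma,\tau)\cup G(\tau,\rho)$. We obtain a scheme $R_S$ of finite type, with an equivariant local isomorphism to $D_S$. Let $R_\Phi$ be the preimage of $D_\Phi$, and put
\[\con^{rav}(X)(\Phi)=[R_\Phi/T_\Phi].\]
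\end{cons}

A point of $R_S$ is represented by a pair $(y,\sigma)$ with $\sigma\in\Ord(\nu(y))$. Two orders give the same point when they agree on all pairs $ij$ with $y\in Z_{ij}$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $R_S\to O_S$ is smooth, the stack $[R_S/T_S]$ is smooth, and the $\eps_A$ define a normal crossing divisor on it. The complement of this divisor is $R_S^\circ=\Rav_S(X)$. On the closed stratum indexed by $\Phi$, the $\eps_A$ with $A\notin\cN(\Phi)$ are invertible, so this stratum is $[R_\Phi/T_\Phi]$. The map $R_S\to D_S$ is an isomorphism over $F_S$, which gives the open substack $\FM_S(X)$.

An injection $f$ acts by $(y,\sigma)\mapsto(p_f(y),f^*\sigma)$, and this respects the gluing. Adjacent maps into $\Phi$ pull an order in $\Ord(\Phi)$ back to the same order. By Proposition \ref{prop:functor}, $\Phi\mapsto R_\Phi$ is therefore a functor from $\For\op$ to toric families.

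To identify the realization, take $X'=\A^1$ in Proposition \ref{prop:AS}. By Lemma \ref{lem:toric}, it suffices to find a natural weak equivalence $P'_\Phi\to R_\Phi^+$. By Lemma \ref{lem:chart}, $D_S(\A^1)\to O_S$ is a vector bundle, on which the functions $w_{ij}=(x_i-x_j)/\lambda_{ij}$ are linear forms. A point of $P'_\Phi$ consists of a point $y\in D_\Phi(X)^+$ and a real vector $h$ in the fiber over $\eps(y)$, such that $w_{ij}(h)\neq0$ whenever $y\in Z_{ij}$.

Scale the nonzero $\eps_A(y)$ to $1$ and apply Remark \ref{rem:fiber}. We see that a chamber of the hyperplanes $w_{ij}=0$ in this fiber amounts to an ordering of the roots of $\nu(y)$ and of the children of each of its members. So the chambers correspond to the orders $\sigma\in\Ord(\nu(y))$, by the rule that $w_{ij}>0$ when $i>_\sigma j$. We send $(y,h)$ to $(y,\sigma)$, where $\sigma$ is any chamber with $h$ in its closure. Two such chambers agree on all pairs with $w_{ij}(h)\neq0$. Hence the map is well defined, and it is natural in $\Phi$.

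The preimage of the chart indexed by $\sigma$ is
\[\{(y,h): y\in D^\sigma,\text{ and } w_{ij}(h)>0\text{ whenever } i>_\sigma j\text{ and }y\in Z_{ij}\}.\]
This set is open, and on it our map is the projection to $y$. The map is therefore continuous. Over any intersection of charts, it is the projection from an open subset of a vector bundle, with nonempty convex fibers and metrizable base. A partition of unity gives a section, and the linear homotopy to this section shows that the projection is a homotopy equivalence. We conclude by the covering principle.
\end{proof}

\begin{example}\label{ex:two}
The scheme $\Rav_2(X)$ is $X^2$ with its diagonal doubled. One copy of $X^2$ is open in it, and the complement is a copy of $X$ of codimension $d$. This gives a Galois equivariant Gysin sequence
\[H^{i-2d}(X)(-d)\to H^i(\Rav_2(X))\to H^i(X^2).\]
It is short exact, since $\Rav_2(X)$ retracts onto $X^2$.
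\end{example}

\subsection{Why stacks are needed}

\begin{prop}\label{prop:nogo}
Let $n$ be odd. In any diagram of log schemes of finite type realizing $\con^{AS}(\R^n)$, the value on the string $\{1,2\}\to\{1\}$ has a point with trivial log structure. In particular, this value is not a stratum of a boundary divisor.
\end{prop}

\begin{proof}
Let $Z$ be this value. Then $\kn(Z)\simeq S^{n-1}$ has Euler characteristic $2$. The map $\kn(Z)\to Z(\CC)$ is proper, and the derived image of the constant sheaf is constructible. If the log structure is nowhere trivial, then all fibers are tori of positive dimension, so all stalks have Euler characteristic $0$. On a complex variety, the Euler characteristic of a constructible complex is the integral of the Euler characteristics of its stalks. This extends to non-separated schemes by Mayer--Vietoris. We get $\chi(\kn(Z))=0$, a contradiction.
\end{proof}

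\section{From stacks to schemes}

In this section we replace finite homotopy colimits of the stacks $\cD_{\Phi,G}$ by log schemes. We start with a single stack.

\subsection{Graphical compactifications}

Fix $(\Phi,G)\in\cJ$. The words \emph{connected} and \emph{component} will refer to the subgraphs induced by $G$. The idea is to keep the scale parameter $\eps_B$ only when $B$ is connected, as in the compactifications of graphical configuration spaces in \cite{Li09,KL}. In our situation the members of $\Phi$ need not be connected.

Let $\cN(\Phi,G)$ be the set of connected members of $\cN(\Phi)$. Let $\Phi_G$ be the forest formed by the components of members of $\Phi$, leaving out singletons.

Note that every component $B$ of a set $A'\in\cN(\Phi)$ is compatible with every $A\in\Phi$. This is clear unless $A\subset A'$. In that case, suppose that $B$ meets $A$ and is not contained in it. Then some vertex of $B-A$ is joined to a vertex of $A$, hence to all of $A$, and so $A\subset B$. In particular, $\Phi_G\subset\cN(\Phi,G)$.

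Consider the monomial self-map of $O_S$ given by
\[\pi_G^*\eps_B=\prod\{\eps_A: B\text{ is a component of }A\}.\]
We have $\lambda_{ij}=\mu_{ij}\cdot\pi_G^*\lambda_{ij}$, where $\mu_{ij}$ is the product of the $\eps_A$ such that $i$ and $j$ lie in different components of $A$. So the map lifts to a self-map $\pi_G$ of $D_S$ over $X^S$, with $\pi_G^*w_{ij}=\mu_{ij}w_{ij}$. If $ij\in G$, then $\mu_{ij}=1$ and $\pi_G^{-1}Z_{ij}=Z_{ij}$. Moreover,
\begin{equation}\label{eq:pi}
\pi_H\,p_f\,\pi_G=\pi_H\,p_f\qquad\text{if }H\subset f^{-1}G.
\end{equation}
Indeed, the $H$-components of $f^{-1}A$ are the $H$-components of the sets $f^{-1}B$, where $B$ runs over the $G$-components of $A$.

\begin{defn}\label{def:Y}
Let $\widehat Y_{\Phi,G}$ be the closed subscheme of $D_S-\bigcup_{ij\in G}Z_{ij}$ defined by the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $\eps_B=0$ for $B\in\Phi_G$, and $\eps_B=1$ for $B\notin\cN(\Phi,G)$.
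\item The point lies in $Z_{ij}$ whenever $i$ and $j$ are in different components of a member of $\Phi$.
\end{enumerate}
\end{defn}

The observations above show that $\pi_G$ maps $D_{\Phi,G}$ to $\widehat Y_{\Phi,G}$.

\begin{prop}\label{prop:Y}
The scheme $\widehat Y_{\Phi,G}$ is a toric family of type $(\cN(\Phi,G),\Phi_G)$. It is a torsor over a smooth scheme $Y_{\Phi,G}$ with affine diagonal. The log schemes $Y_{\Phi,G}$ form a functor on $\cJ$, and the maps $\pi_G$ induce a natural $K$-equivalence $\cD_{\Phi,G}\to Y_{\Phi,G}$.
\end{prop}

\begin{proof}
Let $y\in\widehat Y_{\Phi,G}$. The members of $\nu(y)$ are connected, and $\Xi=\nu(y)\cup\Phi$ is a forest containing $\Phi_G$. By (a) and (b), the point $y$ lies over $\Delta_\Xi$. We use the chart of Lemma \ref{lem:chart} for a graph $\Gamma$ adapted to $\Xi$. Let $\Gamma_0$ be the set of edges $e\in\Gamma$ for which the smallest member of $\Xi$ containing $e$ is disconnected.

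We claim that, in the presence of (a), condition (b) is equivalent to the vanishing of $w_e$ for all $e\in\Gamma_0$. Let $e\in\Gamma_0$ and let $A$ be the smallest member of $\Xi$ containing it. Then $A\in\Phi$. The ends of $e$ lie in different components of $A$, by minimality of $A$. So (b) implies $w_e=0$. Conversely, let $i,j$ lie in different components of some $A\in\Phi$, and let $e$ be an edge in the sum \eqref{eq:path}. Then $e\subset A$. If $e$ lies in a component $B$ of $A$, its coefficient is divisible by $\eps_B=0$. Otherwise $e\in\Gamma_0$. This proves the claim. By the smoothness statement in Lemma \ref{lem:chart}, $\widehat Y_{\Phi,G}$ is a toric family.

Each $B\in\nu(y)$ is connected, so some edge $ij\in G$ joins two of its children in $\nu(y)$. One coordinate of $w_{ij}$ is invertible at $y$. It is homogeneous, with the weight of $\lambda_{ij}^{-1}$. Take these functions together with the $\eps_B$ for $B\in\cN(\Phi,G)-\nu(y)$. By triangularity, their weights form a basis of the character lattice. So an invariant neighborhood of $y$ is the product of the torus with a slice. This gives the torsor $\widehat Y_{\Phi,G}\to Y_{\Phi,G}$. The diagonal of $Y_{\Phi,G}$ is affine because $\widehat Y_{\Phi,G}$ is separated and the torus is affine.

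Next take $\Xi=\Phi_G\cup\Phi$. Then $\Gamma$ is also adapted to $\Phi$. By Remark \ref{rem:fiber}, $D^\circ_{\Phi,G}$ is open in the vector bundle over $\Delta_\Phi$ with coordinates $w_e$ for $e\in\Gamma$. By the claim, $\widehat Y^\circ_{\Phi,G}$ is open in the vector bundle over $\Delta_\Phi$ with coordinates $w_e$ for $e\notin\Gamma_0$. On $D_\Phi^\circ$ we have $\mu_e=0$ for $e\in\Gamma_0$ and $\mu_e=1$ for the other edges. So $\pi_G$ is the linear projection. The two open conditions correspond, since $\pi_G^{-1}Z_{ij}=Z_{ij}$ for $ij\in G$. Hence $D^\circ_{\Phi,G}\to\widehat Y^\circ_{\Phi,G}$ is a vector bundle. By Lemma \ref{lem:toric}, the map $\cD_{\Phi,G}\to Y_{\Phi,G}$ is a $K$-equivalence.

The map of tori is surjective, so it also follows that $\pi_G(D_{\Phi,G})$ is dense in the reduced scheme $\widehat Y_{\Phi,G}$. For a morphism $f\colon(\Phi,G)\to(\Psi,H)$ of $\cJ$, consider the restriction of $\pi_Hp_f$ to $\widehat Y_{\Phi,G}$. It avoids $Z_{uv}$ for $uv\in H$. By density and \eqref{eq:pi}, it satisfies the closed conditions defining $\widehat Y_{\Psi,H}$, and it depends only on the class of $f$ in $\For$. Functoriality and naturality follow from \eqref{eq:pi} in the same way.
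\end{proof}

\subsection{Homotopy colimits as log schemes}

\begin{defn}
A \emph{pattern} is a functor $Q$ from $\For\op$ to finite posets, together with a $\Phi$-graph $G(c)$ for each $c\in Q_\Phi$. We require that $G(c')\subset G(c)$ for $c\leq c'$, and that $G(f^*c)\subset f^{-1}G(c)$ for each morphism $f$. A pattern defines a functor
\[X_Q\colon\For\op\to\cP,\qquad X_Q(\Phi)=\hocolim_{c\in Q_\Phi}\cD_{\Phi,G(c)}.\]
\end{defn}

\begin{thm}\label{thm:rigid}
For every pattern $Q$, the functor $X_Q$ is $K$-equivalent to a functor from $\For\op$ to quasi-projective log schemes.
\end{thm}

We need two standard facts. For a poset $Q$, let $\Tw(Q)$ be the set of pairs $c\leq c'$, ordered by setting $(c,c')\leq(b,b')$ if $c\leq b\leq b'\leq c'$. It is homotopy equivalent to $Q$. The projection $(c,c')\mapsto c$ is homotopy cofinal, because its comma posets are the contractible posets $\Tw(Q_{\geq c})$. The second fact is the following.

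\begin{lem}\label{lem:blowup}
Let $Y$ be a separated log scheme whose log structure is given by finitely many line bundles with sections. Then any log blow-up $Y^\sharp\to Y$ is a $K$-equivalence.
\end{lem}

\begin{proof}
Locally, the map is a strict base change of a toric map $V\to\A^L$ given by a subdivision of the orthant. So its realization is proper, and its fibers are fibers of the map of nonnegative parts $V_{\geq0}\to\R^L_{\geq0}$. The latter is a proper semialgebraic map of topological manifolds with boundary, and it is a homeomorphism on the interiors. The preimage of a small ball is therefore contractible. It deformation retracts onto the fiber over the center, so the fibers are contractible. All spaces involved are locally semialgebraic and locally compact. By Smale's Vietoris theorem \cite{Sma57}, a proper map of such spaces with contractible semialgebraic fibers is a weak equivalence.
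\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We modify the functor $Y$ of Proposition \ref{prop:Y} until, for each $\Phi$, its values are strict closed subschemes of a single log scheme. The homotopy colimit can then be written as a union. All products below are finite, since each object of $\cJ$ is the source of finitely many morphisms.

\smallskip
\emph{Step 1: passing to affine schemes.}
For $a\in\cJ$, the scheme $Y_a$ is regular and noetherian with affine diagonal. The complements of its affine open subsets are therefore zero loci of sections of line bundles, so it has an ample family of line bundles. By the Jouanolou--Thomason theorem \cite[Proposition 4.4]{Wei89}, there is a torsor $J_a\to Y_a$ under a vector bundle with $J_a$ affine. Let $Y'_a$ be the fiber product over $Y_a$ of the pullbacks of the $J_b$ along all morphisms $a\to b$. We give it the log structure pulled back from $Y_a$. Then $Y'$ is a functor on $\cJ$, and $Y'\to Y$ is a natural $K$-equivalence. Each $Y'_a$ is affine, being affine over $J_a$.

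The log structure of $Y'_a$ is given by line bundles with sections, which descend from the $\eps_B$. Complete each of these sections to a generating set of its line bundle, and choose a closed embedding in an affine space. This gives a strict closed immersion
\[\iota_a\colon Y'_a\to C_a=\A^n\times\prod(\mathbf P^n,\mathbf P^{n-1}),\]
where each projective space has the log structure of one hyperplane. The realization of $(\mathbf P^n,\mathbf P^{n-1})$ is a closed ball, so $\kn(C_a)$ is contractible. We do not require the $C_a$ to be functorial.

\smallskip
\emph{Step 2: a common ambient space.}
Put $\Pi_\Phi=\prod_{(f,H)}C_{\Psi,H}$, where $f\colon\Psi\to\Phi$ runs over the morphisms of $\For$ and $H$ over the $\Psi$-graphs. This is a functor on $\For\op$: a morphism $g$ acts by taking the coordinate indexed by $(gf,H)$ as the new coordinate indexed by $(f,H)$.

For a $\Phi$-graph $G$, call an index $(f,H)$ \emph{bound} if $H\subset f^{-1}G$. The index $(\mathrm{id},G)$ is bound. Let $Y''_{\Phi,G}\subset\Pi_\Phi$ be the subfunctor of those points for which there is a point $y$ of $Y'_{\Phi,G}$, necessarily unique, such that each bound coordinate equals $\iota_{\Psi,H}(Y'(f)(y))$. It is represented by the product of $Y'_{\Phi,G}$ with the factors of $\Pi_\Phi$ that are not bound.

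If $g\colon(\Phi,G)\to(\Phi',G')$ is a morphism of $\cJ$ and $(f,H)$ is bound for $G'$, then $(gf,H)$ is bound for $G$. So the maps between the $\Pi_\Phi$ make $Y''$ a functor on $\cJ$. The projection $Y''\to Y'$ is a natural $K$-equivalence.

\smallskip
\emph{Step 3: making the inclusions strict.}
We use the usual procedure of exactification. The conditions defining $Y''_{\Phi,G}$ are of two kinds. The first kind are closed conditions on the underlying scheme. The second kind are equalities $m=m'$ of local sections of the log structure, one for each boundary hyperplane of each bound factor. The maps $Y'(f)$ are monomial in the given line bundles with sections. So, up to units, $m$ and $m'$ are the equations of two fixed effective boundary divisors of $\Pi_\Phi$.

Let $\Lambda_\Phi$ be the finite set consisting of these pairs of divisors, for all $G$, together with the pullbacks of the corresponding pairs on $\Pi_\Psi$ along all morphisms $\Psi\to\Phi$. Let $\Pi^\sharp_\Phi\to\Pi_\Phi$ be the iterated log blow-up of the ideals $(m,m')$ for the pairs in $\Lambda_\Phi$. This is a projective morphism. A map to $\Pi_\Phi$ lifts to $\Pi_\Phi^\sharp$, and then uniquely, if and only if in each pair one element locally divides the other \cite[III.2.6]{Ogu18}. Hence $\Pi^\sharp$ is a functor on $\For\op$.

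Let $Y^\sharp_{\Phi,G}=Y''_{\Phi,G}\times_{\Pi_\Phi}\Pi^\sharp_\Phi$, formed in fine saturated log schemes. By Lemma \ref{lem:blowup}, the natural map $Y^\sharp\to Y''$ is a $K$-equivalence. After the blow-up we can locally write $m=um'$, up to exchanging $m$ and $m'$. The equality $m=m'$ then holds if and only if the function underlying $u$ equals $1$. This is a closed condition on the underlying scheme. So $Y^\sharp_{\Phi,G}$ is a strict closed subscheme of $\Pi^\sharp_\Phi$.

\smallskip
\emph{Step 4: taking the union.}
For a finite poset $Q$, let $\Delta(Q)\subset\A^Q$ be the union, over all chains $J\subset Q$, of the affine spaces given by $\sum t_c=1$ and $t_c=0$ for $c\notin J$. Summing coordinates over fibers makes this functorial in $Q$. Writing $Q=Q_\Phi$ and $Y_c^\sharp=Y^\sharp_{\Phi,G(c)}$, define
\[W_\Phi=\bigcup_{c\in Q}Y^\sharp_c\times\Delta(Q_{\geq c})\ \subset\ \Pi^\sharp_\Phi\times\A^Q .\]
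We take the scheme-theoretic union, with the induced log structure. Then $W$ is a functor from $\For\op$ to quasi-projective log schemes. There are natural maps
\[\hocolim_{c\in Q}Y^\sharp_c\longleftarrow\hocolim_{(c,c')\in\Tw(Q)}Y^\sharp_c\times\Delta(Q_{\geq c'})\longrightarrow W_\Phi .\]

The linear homotopy from $t$ to $(|t_c|/\sum_b|t_b|)_c$ does not enlarge the support of $t$. So it retracts $\Delta(Q_{\geq c})(\CC)$ onto the order complex $|Q_{\geq c}|$, which is contractible. By cofinality, the left map is a $K$-equivalence. The same homotopy retracts $\kn(W_\Phi)$ onto
\[\bigcup_{c\in Q}\kn(Y^\sharp_c)\times|Q_{\geq c}| .\]
This finite union of closed subspaces is the coend $\int^c\kn(Y_c^\sharp)\times|Q_{\geq c}|$, which is the Bousfield--Kan formula for the homotopy colimit. The right map thus realizes the comparison map from the homotopy coend to this coend, which is a weak equivalence. Hence $W$ is $K$-equivalent to $X_Q$.
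\end{proof}

\section{The configuration category of a product}

\subsection{A variety times a manifold}

\begin{prop}\label{prop:pattern}
Let $M$ be the interior of a compact smooth manifold with possibly empty boundary. There is a pattern $Q$ such that $\kn(X_Q)$ is weakly equivalent to the functor $\Phi\mapsto\AS_\Phi(X(\CC)\times M)$.
\end{prop}

\begin{proof}
By a theorem of Akbulut and King \cite{AK81}, $M$ is diffeomorphic to a nonsingular real algebraic set. So we may assume that $M=X'(\R)$ with $X'$ smooth and quasi-affine. The spaces $M_\Phi$ of Proposition \ref{prop:AS} and the maps between them are then semialgebraic.

By a triangulation we mean a semialgebraic homeomorphism with a union of open simplices of a finite complex. Suppose that a finite group acts on a semialgebraic set and permutes a finite family of semialgebraic subsets. Then there is an invariant triangulation in which these subsets are unions of simplices. To obtain it, choose an invariant semialgebraic partition such that, on each piece, the orbit type is constant and the given subsets are open and closed. Then triangulate the orbit space compatibly with this partition, subdivide, and lift, as in \cite{PS96,PS02}.

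A non-invertible morphism $\Psi\to\Phi$ increases the number $|S|+|\Phi|$. By induction on this number, we choose triangulations of the $M_\Phi$ which are preserved by the isomorphisms of $\For$, and in which the following sets are unions of simplices: the $Z_{ij}$, and the preimages of the simplices of $M_\Psi$ for all non-invertible $\Psi\to\Phi$. Let $Q_\Phi$ be the set of simplices of $M_\Phi$, with $c\leq c'$ if $c$ is a face of $c'$. The structure maps are continuous and send simplices into simplices. So they induce order-preserving maps, and they send open stars into open stars. Put $G(c)=\{ij:c\subset Z_{ij}\}$. By Proposition \ref{prop:functor}, this defines a pattern.

The open star $\St(c')\subset M_\Phi$ of a simplex is contractible. For $c\leq c'$, put
\[U_{c,c'}=D^+_{\Phi,G(c)}\times\St(c').\]
If $Z_{ij}$ meets $\St(c')$, then it contains $c$. So $U_{c,c'}$ is an open subset of $P_\Phi$. Let $(y,y')\in P_\Phi$, with $y'$ in the simplex $c_0$. The pairs $(c,c')$ with $(y,y')\in U_{c,c'}$ form the poset $\Tw(Q')$, where $Q'=\{c\leq c_0:y\in D_{\Phi,G(c)}\}$. Since $c_0$ is the greatest element of $Q'$, this poset is contractible. The covering principle and cofinality now give natural weak equivalences
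\[P_\Phi\longleftarrow\hocolim_{\Tw(Q_\Phi)}U_{c,c'}\longrightarrow\hocolim_{c\in Q_\Phi}D^+_{\Phi,G(c)}.\]
We conclude by Proposition \ref{prop:AS} and Lemma \ref{lem:toric}.
\end{proof}

\begin{example}\label{ex:patterns}
For a point and for a line there are explicit patterns. If $Q_\Phi$ is a single element labelled by the complete graph, then $X_Q$ is $\con^{log}(X)$.

For $M=\R$, let $Q_\Phi$ be the set of nonempty subsets $I\subset\Ord(\Phi)$, ordered by reverse inclusion and labelled by the graphs $G(I)$. Let $R_I\subset R_\Phi$ be the intersection of the charts indexed by $I$. It is an open subscheme of $D_{\Phi,G(I)}$, and $R_I^\circ=D^\circ_{\Phi,G(I)}$. By the covering principle and Lemma \ref{lem:toric}, both maps in
\[\con^{rav}(X)(\Phi)\longleftarrow\hocolim_I\,[R_I/T_\Phi]\longrightarrow X_Q(\Phi)\]
are $K$-equivalences.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:A} and its corollary]
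If $M$ is a point or a line, take the pattern of Example \ref{ex:patterns}. Otherwise take that of Proposition \ref{prop:pattern}. Apply Theorem \ref{thm:rigid} and restrict the resulting functor to $\sfin\op$. This proves (i). For the empty forest on $S$, the scheme $D^\circ_{\varnothing,G}=\Conf_G(X)$ lies in the locus where the log structure is trivial. By Lemma \ref{lem:toric}, the map $\Conf_G(X)\to\cD_{\varnothing,G}$ is a $K$-equivalence. This proves (ii).

For the corollary, take $K=\Z$ and $X=\A^d$ with $d=\lfloor n/2\rfloor$. Let $M$ be a point if $n$ is even and a line if $n$ is odd. The value on two points is $\Z$-equivalent to $\Conf_2(\A^d)$ or to $\Rav_2(\A^d)$, respectively. In both cases the Gysin sequence gives $\widetilde H^{n-1}=\Q_\ell(-d)$.
\end{proof}

\subsection{A product of two varieties}

The following is an algebro-geometric counterpart of the additivity theorem of \cite{BW18b}.

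\begin{thm}\label{thm:add}
For smooth varieties $X$ and $X'$ over $K$, the functor $\con^{log}(X\times X')$ is $K$-equivalent to
\[\Phi\longmapsto\hocolim_{(G,H)}\ \cD_{\Phi,G}(X)\times\cD_{\Phi,H}(X'),\]
where $(G,H)$ runs over the pairs of $\Phi$-graphs whose union is the complete graph, ordered by reverse inclusion.
\end{thm}

\begin{proof}
By \eqref{eq:product} and the last assertion of Proposition \ref{prop:functor}, the open subschemes
\[U_{G,H}=D_{\Phi,G}(X)\times_{O_S}D_{\Phi,H}(X')\]
cover $F_\Phi(X\times X')$. We have $U_{G,H}\cap U_{G',H'}=U_{G\cup G',H\cup H'}$. By the covering principle, the map from $\hocolim\,[U_{G,H}/T_\Phi]$ to $[F_\Phi(X\times X')/T_\Phi]$ is a $K$-equivalence. The inclusion of $U_{G,H}$ in $D_{\Phi,G}(X)\times D_{\Phi,H}(X')$ is a morphism of toric families, and it is an isomorphism on the fibers $(-)^\circ$. By Lemma \ref{lem:toric}, it induces a $K$-equivalence of the quotients.
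\end{proof}

\section{Galois action and formality}

From now on $K$ is a subfield of $\CC$, and cochains have coefficients in $\Q_\ell$. By \cite[Theorem 0.2]{KN99}, the Kummer \'etale cohomology of a log scheme over $\CC$ with coefficients in $\Z/\ell^n$ agrees with the cohomology of its Kato--Nakayama space. The comparison comes from a natural morphism of topoi, so it is an equivalence of $E_\infty$-algebras. We extend it to $\cP$ by taking limits, pass to the limit over $n$, and invert $\ell$. This gives a natural action of $\mathrm{Aut}(\CC/K)$ on $C^*(Z)=C^*(\kn Z;\Q_\ell)$, for all $Z\in\cP$ whose realization has the homotopy type of a finite complex. Fix an embedding $\overline{\Q}_\ell\to\CC$.

\begin{assum}\label{assum}
There are an element $\varphi\in\mathrm{Aut}(\CC/K)$ and an integer $q>1$ such that $\varphi$ acts on $\Q_\ell(-1)$ by $q$, and its eigenvalues on $H^i(X)$ have absolute value $q^{i/2}$.
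\end{assum}

A smooth proper complex variety satisfies this assumption over some finitely generated field of definition. Indeed, we can spread it out, take for $\varphi$ a lift of the geometric Frobenius at a closed point of residue characteristic different from $\ell$, and apply \cite{Del80}. So Theorem \ref{thm:C} is a special case of the following.

\begin{thm}\label{thm:formal}
Under Assumption \ref{assum}, and for $k\geq1$, the diagram of $E_\infty$-algebras $\Phi\mapsto C^*(\AS_\Phi(X(\CC)\times\R^k))$ on $\For$ is equivalent to its cohomology. In particular, each space $\Conf_n(X(\CC)\times\R^k)$ is formal over $\Q$.
\end{thm}

The proof uses the familiar principle that purity implies formality, in the functorial form developed in \cite{CH22}. For a real number $r>1$, say that a complex with an automorphism is \emph{$r$-pure} if its cohomology is finite-dimensional and the eigenvalues on $H^i$ have absolute value $r^i$.

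\begin{lem}\label{lem:pure}
Suppose that a diagram of $E_\infty$-algebras over $\Q_\ell$ has an automorphism for which all its values are $r$-pure. Then the diagram is formal.
\end{lem}

\begin{proof}
A complex over the principal ideal domain $\Q_\ell[t^{\pm1}]$ is the sum of its shifted cohomology modules. Between finite-dimensional modules without a common eigenvalue, all $\mathrm{Ext}$ groups vanish. Hence the symmetric monoidal functor from the category of $r$-pure graded vector spaces to the $\infty$-category of $r$-pure complexes is an equivalence. It induces an equivalence on diagrams of commutative algebras.
\end{proof}

\begin{lem}\label{lem:generate}
Let $N=X(\CC)\times\R^k$ with $k\geq1$, and suppose that $n=\dim N\geq2$. Then the ring $H^*(\AS_\Phi(N))$ is generated by classes pulled back from the spaces $\AS_U(N)$ with $U\subset S$ and $|U|\leq2$.
\end{lem}

\begin{proof}
The inclusion $\Conf_2(N)\to N^2$ has a homotopy section, obtained by moving the two points to different heights in the last coordinate. So the Thom class of the diagonal is the coboundary of a class $\omega\in H^{n-1}(\AS_2(N))$. This class restricts to a generator on each tangent sphere. Let $\omega_{ij}$ be its pullbacks.

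The space $\AS_\Phi(N)$ is homotopy equivalent to its open stratum. The latter is an iterated fiber bundle, in which we first place the roots one at a time, and then the children of each member of $\Phi$ one at a time. Each fiber is the complement of a finite set in $N$ or in a tangent space of $N$. Its cohomology is spanned by the restrictions of classes from $N$ and of the $\omega_{ij}$. The lemma follows from the Leray--Hirsch theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
If the manifold has dimension $1$, all the spaces are homotopy discrete and there is nothing to prove. Otherwise, by the two lemmas, it suffices to find an automorphism of the diagram for which the configuration spaces of one and two points are $r$-pure for some $r$.

Let $k=2m+1$. The variety $X\times\A^m$ satisfies Assumption \ref{assum}. By Theorem \ref{thm:B}, our diagram is $C^*(\con^{rav}(X\times\A^m))$, and $\varphi$ acts on it. The configuration space of one point is $q^{1/2}$-pure by assumption. That of two points is $q^{1/2}$-pure by Example \ref{ex:two}.

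Let $k=2m$ with $m\geq1$. By Theorem \ref{thm:add} and the K\"unneth formula, our diagram is
\[\Phi\longmapsto\holim_{(G,H)}\ C^*(\cD_{\Phi,G}(X))\otimes C^*(\cD_{\Phi,H}(\A^m)).\]
As in \cite{BH21}, we may act on the two factors independently. We choose the automorphism $\varphi^{2m}\otimes\varphi^{2m-1}$. The configuration space of one point is then $q^m$-pure.

For two points, the homotopy limit is a pullback. It receives an equivariant map from $C^*(X^2)\otimes C^*(\A^{2m})$, with fiber
\[C^*(X^2,\Conf_2(X))\otimes C^*(\A^{2m},\Conf_2(\A^m)).\]
The Thom isomorphisms give an equivariant exact sequence
\[H^i(X^2)\to H^i(\Conf_2(X\times\A^m))\to H^{i+1-2m-2d}(X)(-d)\otimes\Q_\ell(-m),\]
where $\varphi^{2m-1}$ acts on the factor $\Q_\ell(-m)$ and $\varphi^{2m}$ acts on the terms coming from $X$. The eigenvalues on the left have absolute value $q^{mi}$. Those on the right have absolute value $q^{m(i+1-2m)}q^{m(2m-1)}=q^{mi}$. So the configuration space of two points is $q^m$-pure as well.

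The last assertion follows because the formality of a space of finite type does not depend on the field of characteristic zero \cite{HS79}.
\end{proof}

\begin{thebibliography}{BW18b}

\bibitem[AK81]{AK81} S. Akbulut and H. C. King, The topology of real algebraic sets with isolated singularities, \emph{Ann. of Math.} 113 (1981), 425--446.

\bibitem[AKY24]{AKY} L. Alfonsi, H. Kim and C. Young, Raviolo vertex algebras, cochains and conformal blocks, arXiv:2401.11917.

\bibitem[AS94]{AS94} S. Axelrod and I. M. Singer, Chern--Simons perturbation theory II, \emph{J. Differential Geom.} 39 (1994).

\bibitem[Bez94]{Bez94} R. Bezrukavnikov, Koszul DG-algebras arising from configuration spaces, \emph{Geom. Funct. Anal.} 4 (1994).

\bibitem[BH21]{BH21} P. Boavida de Brito and G. Horel, On the formality of the little disks operad in positive characteristic, \emph{J. London Math. Soc.} 104 (2021).

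\bibitem[BHK24]{BHK} P. Boavida de Brito, G. Horel and D. Kosanovi\'c, An algebro-geometric model for the configuration category, arXiv:2411.06934.

\bibitem[BW18a]{BW18a} P. Boavida de Brito and M. Weiss, Spaces of smooth embeddings and configuration categories, \emph{J. Topol.} 11 (2018).

\bibitem[BW18b]{BW18b} P. Boavida de Brito and M. Weiss, The configuration category of a product, \emph{Proc. Amer. Math. Soc.} 146 (2018).

\bibitem[CH22]{CH22} J. Cirici and G. Horel, \'Etale cohomology, purity and formality with torsion coefficients, \emph{J. Topol.} 15 (2022).

\bibitem[CH26]{CH26} J. Cirici and G. Horel, On the $\ell$-adic homotopy type of configuration spaces, arXiv:2606.31949.

\bibitem[Del80]{Del80} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).

\bibitem[DPP24]{DPP} C. Dupont, E. Panzer and B. Pym, Logarithmic morphisms, tangential basepoints, and little disks, arXiv:2408.13108.

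\bibitem[FM94]{FM94} W. Fulton and R. MacPherson, A compactification of configuration spaces, \emph{Ann. of Math.} 139 (1994).

\bibitem[HS79]{HS79} S. Halperin and J. Stasheff, Obstructions to homotopy equivalences, \emph{Adv. Math.} 32 (1979).

\bibitem[KL25]{KL} A. Khoroshkin and D. Lyskov, Graphical configuration spaces, contractads and formality, arXiv:2509.21255.

\bibitem[KN99]{KN99} K. Kato and C. Nakayama, Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\CC$, \emph{Kodai Math. J.} 22 (1999).

\bibitem[Li09]{Li09} L. Li, Wonderful compactification of an arrangement of subvarieties, \emph{Michigan Math. J.} 58 (2009).

\bibitem[Lin25]{Lin} O. Lindstr\"om, Log geometric models for little disks operads in even dimensions, arXiv:2503.09488.

\bibitem[Lur17]{Lur} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[May23]{May} A. Mayeux, Multi-centered dilatations, congruent isomorphisms and Rost double deformation space, preprint, 2023.

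\bibitem[Mor03]{Mor} J. Morava, The motivic Thom isomorphism, arXiv:math/0306151.

\bibitem[Ogu18]{Ogu18} A. Ogus, \emph{Lectures on Logarithmic Algebraic Geometry}, Cambridge University Press, 2018.

\bibitem[Pro07]{Pro07} N. Proudfoot, A non-Hausdorff model for the complement of a complexified hyperplane arrangement, \emph{Proc. Amer. Math. Soc.} 135 (2007).

\bibitem[PS96]{PS96} D. H. Park and D. Y. Suh, Equivariant semi-algebraic triangulation of real algebraic $G$-varieties, \emph{Kyushu J. Math.} 50 (1996), 179--205.

\bibitem[PS02]{PS02} D. H. Park and D. Y. Suh, Linear embeddings of semialgebraic $G$-spaces, \emph{Math. Z.} 242 (2002).

\bibitem[Sma57]{Sma57} S. Smale, A Vietoris mapping theorem for homotopy, \emph{Proc. Amer. Math. Soc.} 8 (1957).

\bibitem[Vai21]{Vai} D. Vaintrob, Formality of little disks and algebraic geometry, arXiv:2103.15054.

\bibitem[Wei89]{Wei89} C. Weibel, Homotopy algebraic $K$-theory, \emph{Contemp. Math.} 83 (1989).

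\end{thebibliography}

\end{document}
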